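\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\newcommand{\term}[1]{\smallskip\noindent\textit{\textbf{#1}}.}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Skew Loops on Cylinders and on Saddle Surfaces\\
Via Inflections of Plane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\footnotesize\textbf{Abstract.}
We give a necessary and sufficient condition for a complete flat surface in $\R^3$ to carry a
skew loop, answering a question of Ghomi and Solomon on asymmetric cylinders. Some of these
cylinders carry none. We also prove that a complete negatively curved surface with a simple
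closed transverse plane section, convex or not, carries a skew loop unless it is a hyperboloid
of one sheet.

\smallskip\noindent
\emph{Keywords}: Skew loop, cylinder, quadric, asymptotic curve, flecnodal curve.

\smallskip\noindent
MSC: 53A04, 53A05, 53A15.}

\section*{Introduction and Main Results}

We study skew loops on two classes of surfaces: cylinders, and surfaces having a closed plane
section. A \emph{skew loop} is a closed regular $C^1$ curve in $\R^3$ whose tangent lines at
distinct parameter values are never parallel. A loop on an immersed surface means the image of
a loop of the parameter surface. ``Smooth'' means $C^\infty$, and $K$ is the Gaussian curvature.

Ghomi and Solomon proved that a connected surface with a point where $K>0$ has no $C^2$ skew
loop iff it lies on a quadric. They left the following questions open
\cite[Problems B.1 and B.2]{GS}.

\term{Problem 1} \emph{Which surfaces with $K\le0$ carry skew loops? Must a surface that has a
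point of negative curvature, and no skew loop, be a quadric?}

\term{Problem 2} \emph{Which asymmetric cylinders carry skew loops?}

\smallskip
We solve Problem 2, and hence Problem 1 for complete flat surfaces. We also solve Problem 1 for
complete negatively curved surfaces with a simple closed transverse plane section. We make no
claim about non-flat surfaces having no such section.

\subsection{Skew Loops on Cylinders}

A complete flat surface immersed in $\R^3$ is a cylinder over a plane curve \cite{HN}. If that
curve is parametrised by a line, every loop is tangent to the generators at least twice. So let
$\Gamma:\R/L\Z\to\R^2$ be a closed $C^1$ curve, parametrised by arc length $s$ and not
necessarily simple. Write $T=\Gamma'=(\cos\theta,\sin\theta)$, and $\iota$ for the rotation
index. The \emph{cylinder over $\Gamma$} is the immersion $(s,z)\mapsto(\Gamma(s),z)$.

\term{Balanced Curves} The curve $\Gamma$ is \emph{balanced} if its length measure $T_*(ds)$ on
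the unit circle is invariant under $e\mapsto-e$.

\term{Matchings} Let $\Pi=\{(s,t):T(s)=-T(t)\}$. A \emph{matching} on a closed set
$P\subset\Pi$ is a positive measure on $P$ both of whose marginals are $ds$.

\term{Slopes} A \emph{slope} of $\Gamma$ is a continuous function $p:\R/L\Z\to\R$ such that the
vectors $(T(s),p(s))\in\R^3$ are pairwise non-parallel. The sum $p(s)+p(t)$ does not vanish on
$\Pi$, so its sign splits $\Pi$ into two open and closed subsets $\Pi_p^+$ and $\Pi_p^-$.

\begin{theorem}\label{th:matching}
The cylinder over $\Gamma$ has no skew loop iff, for every slope $p$, one of the sets
$\Pi_p^+$, $\Pi_p^-$ carries a matching.
\end{theorem}

\begin{corollary}\label{cor:cyl}
$a)$ Suppose that $|\iota|=1$, or that $\iota=0$ and $\theta$ attains its maximum and its
minimum once each. If $\Gamma$ is not balanced, the cylinder has a skew loop.

\noindent
$b)$ The cylinder has no skew loop if $|\iota|\ge2$, if $T(s+L/2)\equiv-T(s)$, or if $\Gamma$
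is balanced and $\Pi$ is connected.

\noindent
$c)$ Among the smooth simple balanced curves without a centre of symmetry, some give cylinders
with no skew loop and others give cylinders with a skew loop.
\end{corollary}

Suppose now that $\Gamma$ is $C^2$ and has finitely many \emph{inflections} (zeros of the
curvature). The criterion then becomes a finite list of linear conditions on the radius of
curvature $r=1/|\theta'|$. For a unit vector $e$, the set $\Gamma_e=\{s:T(s)=\pm e\}$ is
finite. Call $e$ \emph{regular} if $\Gamma_e$ contains no inflection.

\term{Stackings} A \emph{stacking} is a choice of a total order $\succ_e$ on each $\Gamma_e$,
reversed when $e$ is replaced by $-e$, and continuous in the following sense: if $s\succ_e t$,
then $s'\succ_{e'}t'$ whenever $s',t'\in\Gamma_{e'}$ and $(s',t',e')$ is close to $(s,t,e)$.

The order is constant along each arc of regular directions. Thus there are finitely many
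stackings.

\begin{theorem}\label{th:stacking}
Let $\Gamma$ be $C^2$ with finitely many inflections. The cylinder over $\Gamma$ has no skew
loop iff, for every stacking, the sums
\begin{equation}\label{eq:sums}
 \sum_{t\in\Gamma_e,\ t\succeq_e s}\langle T(t),e\rangle\,r(t)
 \qquad(e\text{ regular},\ s\in\Gamma_e)
\end{equation}
are either all $\ge0$ or all $\le0$, and vanish when $s$ is the least element of $\Gamma_e$.
\end{theorem}

\subsection{Skew Loops on Surfaces with a Closed Section}

\term{Cross-Sections} A \emph{cross-section} of an immersed surface is a compact component of
the preimage of a plane, along which the surface is transverse to the plane, and which is
mapped injectively. Every nearby plane cuts a nearby cross-section.

A point of the surface is \emph{planar} if the second fundamental form $\mathrm{II}$ vanishes
there.

\begin{theorem}\label{th:tube}
Let $S$ be a complete connected smooth surface immersed in $\R^3$, having a cross-section free
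of planar points. If $S$ has no $C^2$ skew loop, then its image is a quadric or a cylinder.
\end{theorem}

\begin{corollary}\label{cor:saddle}
A complete connected smooth surface with $K<0$ that has a cross-section carries a skew loop iff
its image is not a hyperboloid of one sheet.
\end{corollary}

We do not know whether planar points can be allowed in Theorem~\ref{th:tube}.

\subsection{Inflections of Sections and the Flecnodal Curve}

On a surface without skew loops all cross-sections are balanced
(Proposition~\ref{prop:balanced}). The density of the length measure blows up at an inflection,
so each inflection of a section has a partner with a parallel tangent. Generically these
inflections are hyperbolic points lying off the \emph{flecnodal curve} of the corresponding
family of asymptotic curves, that is, off the locus of their inflections. Turning the plane
about an inflectional tangent then shows that the partner cannot exist
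(Proposition~\ref{prop:ovals}). So generic sections are convex.

\subsection{Some relevant references}

{\small
Skew loops were first constructed by Segre \cite{Segre}. Ghomi and Solomon found them on
cylinders over asymmetric strictly convex curves \cite[Prop.~4.1]{GS}, and transferred them to
other surfaces by stretching a coordinate. We use the same stretching in
Proposition~\ref{prop:balanced}. They noted the case $|\iota|\ge2$ of
Corollary~\ref{cor:cyl}\,$b$, and proved the symmetric case for embedded cylinders and loops
transverse to the generators \cite[Prop.~A.2]{GS}.

The absence of skew loops on nondegenerate quadrics of any signature is due to Tabachnikov
\cite{Tab} and to Sha and Solomon \cite{ShaSol}. Solomon \cite{Sol} proved
Theorem~\ref{th:tube} when the cross-section is an \emph{oval} (a simple closed curve without
inflections), and we reduce the theorem to that case. The description of the inflections of
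asymptotic curves as the critical set of a projection to a dual space appears in Uribe-Vargas
\cite{Uribe}. Lemma~\ref{lem:dual} is a version of it with planes in place of lines.\par}

\medskip\noindent
\textbf{Organisation}. \textbf{Part I} (On cylinders): in \S\,\ref{sec:slopes} we study slopes,
and in \S\,\ref{sec:cyl} we prove Theorems~\ref{th:matching} and~\ref{th:stacking}.
\textbf{Part II} (On surfaces with a cross-section): \S\,\ref{sec:prep} contains preparatory
results, and in \S\,\ref{sec:tube} we prove Theorem~\ref{th:tube}. The examples for
Corollary~\ref{cor:cyl}\,$c$ are in the Appendix. Part II uses only Lemma~\ref{lem:exist} from
Part I.

\part{Cylinders}

\section{Slopes of a Closed Plane Curve}\label{sec:slopes}

A continuous function $p$ is a slope iff $s\mapsto(T(s),p(s))$ is an embedding into the annulus
$A=\mathbb S^1\times\R$ and $p(s)+p(t)\ne0$ on $\Pi$. A slope with $\int p\,ds=0$ gives the
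skew loop $s\mapsto(\Gamma(s),\int_0^sp)$.

\begin{lemma}\label{lem:exist}
If $\iota=\pm1$, then $p(s)=\theta(s)-2\pi\iota s/L+C$ is a slope for $C$ large. A slope also
exists if $\iota=0$ and $\theta$ attains its maximum and its minimum once each.
\end{lemma}

\begin{proof}
In the first case $p$ is $L$-periodic, and positive for $C$ large. If
$\theta(s)-\theta(t)\in2\pi\Z$ and $p(s)=p(t)$, then $s-t\in L\Z$.

In the second case, let the minimum $\theta_-$ be attained at $0$ and the maximum $\theta_+$ at
$s_1\in(0,L)$. Put
\[
 u(s)=\pm(\theta(s)-\theta_-)(\theta_+-\theta(s))(1+s),
\]
with the sign $+$ on $[0,s_1]$ and $-$ on $[s_1,L]$. Then $(\theta,u)$ is continuous and
injective on $\R/L\Z$. Take $p=\theta+\delta u+C$, with $\delta>0$ so small that
$\delta|u|<\pi$, and $C$ so large that $p>0$. If $T(s)=T(t)$ and $p(s)=p(t)$, then
$|\theta(s)-\theta(t)|<2\pi$. Hence $\theta(s)=\theta(t)$, $u(s)=u(t)$ and $s=t$.
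\end{proof}

\begin{lemma}\label{lem:cover}
If the curve $\Gamma$ traversed $k\ge1$ times has a slope, then $k=1$ and $|\iota|\le1$.
\end{lemma}

\begin{proof}
A slope $q$ gives a simple closed curve $(T,q)$ in $A$ with winding number $k\iota$, so
$|k\iota|\le1$. It remains to exclude $\iota=0$, $k\ge2$.

In that case $\theta$ is $L$-periodic and nonconstant, and $(\theta,q)$ is a Jordan curve in
the strip $[\min\theta,\max\theta]\times\R$. It has four points $a_1,b_1,a_2,b_2$, in this
cyclic order, with the $a_i$ on the left edge and the $b_i$ on the right edge. Join a point
$b_3$ on the left of the strip to $a_1$ and $a_2$. Join a point $a_3$ on its right to $b_1$ and
$b_2$. Finally join $a_3$ to $b_3$ above the Jordan curve. This embeds the graph $K_{3,3}$ in
the plane, which is impossible.
\end{proof}

\section{Proofs of the Theorems on Cylinders}\label{sec:cyl}

We use the following form of Strassen's theorem (\cite{Strassen}, \cite[Theorem~1]{KKO}).

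\medskip\noindent
\textbf{Strassen's Theorem}. \emph{Let $m,m'$ be finite measures of equal mass on a Polish
space with a closed partial order. If $m(C)\ge m'(C)$ for every closed set $C$ that is upward
closed, then there is a measure on $\{(a,a'):a\ge a'\}$ with marginals $m$ and $m'$.}

\subsection*{Proof of Theorem \ref{th:matching}}

\textbf{Matchings exclude skew loops}. Assume the matching condition, and let
$\tau\mapsto(s(\tau),z(\tau))$ be a skew loop. It has at most one vertical tangent, so $s'$ has
at most one zero and does not change sign. After reversing the loop if necessary, $s$ is a
homeomorphism from the parameter circle onto $\R/kL\Z$ for some $k\ge1$.

Write the unit tangent as $(T\cos q,\sin q)$, with $q\in[-\pi/2,\pi/2]$ a continuous function
of $s$. If two of the vectors $(T,q)$ are parallel, they are equal up to sign, and then so are
the corresponding unit tangents. Thus $q$ is a slope of the $k$-fold curve, and $k=1$ by
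Lemma~\ref{lem:cover}.

The function $p=\tan q=dz/ds$ is defined off at most one point. It is integrable, since
$\int|p|\,ds=\int|z'|\,d\tau$, and $\int p\,ds=0$. Let $\nu$ be a matching on $\Pi_q^+$ or on
$\Pi_q^-$. The sums $p(s)+p(t)$ and $q(s)+q(t)$ have the same sign $\nu$-almost everywhere.
Therefore
\[
 0=2\int p\,ds=\int\bigl(p(s)+p(t)\bigr)\,d\nu\ne0,
\]
a contradiction.

\medskip\noindent
\textbf{Absence of skew loops gives matchings}. Let $p$ be a slope. Let $m$ and $m'$ be the
images of $ds$ in $A$ under $(T,p)$ and $(-T,-p)$. For a continuous function $F(e,y)$ on $A$
put
\[
 p_F=F(T,p)-F(-T,-p),\qquad I(F)=\int p_F\,ds=\int F\,dm-\int F\,dm'.
\]
If $F$ is strictly increasing in $y$, then $F(e,y)-F(-e,-y)$ is strictly increasing in $y$ and
is odd under $(e,y)\mapsto(-e,-y)$. Hence $p_F$ is a slope. As there is no skew loop,
$I(F)\ne0$.

These functions $F$ form a convex set, so $I$ has constant sign on them. Replacing $p$ by $-p$
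reverses that sign (use $-F(e,-y)$ in place of $F$) and exchanges $\Pi_p^\pm$. So we may assume
that $I>0$ on this set. Adding $\e y$ to $F$ and letting $\e\to0^+$, we get $I(F)\ge0$ for
every continuous $F$ that is nondecreasing in $y$.

Order $A$ by $(e,y)\ge(e',y')$ iff $e=e'$ and $y\ge y'$. If $C\neq\emptyset$ is closed and
upward closed, the functions $\max(0,1-j\operatorname{dist}(\cdot,C))$ are nondecreasing in $y$
and decrease to the indicator of $C$ as $j\to\infty$. Hence $m(C)\ge m'(C)$.

Apply Strassen's theorem and pull the resulting measure back by the embeddings $(T,p)$ and
$(-T,-p)$. We get a measure with both marginals $ds$, carried by the pairs with $T(s)=-T(t)$
and $p(s)\ge-p(t)$. This is a matching on $\Pi_p^+$. \qed

\subsection*{Proof of Corollary \ref{cor:cyl}}

$a)$ A matching forces $T_*(ds)=(-T)_*(ds)$. So an unbalanced curve has no matching, while it
has a slope by Lemma~\ref{lem:exist}.

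$b)$ If $|\iota|\ge2$, there is no slope, by Lemma~\ref{lem:cover}. In the other two cases it
suffices to find a matching on a connected subset of $\Pi$, since such a subset lies in
$\Pi_p^+$ or in $\Pi_p^-$ for every $p$. If $T(s+L/2)\equiv-T(s)$, use the circle $t=s+L/2$.
If $\Gamma$ is balanced, disintegrate $ds=\int\lambda_e\,d\mu(e)$ over $\mu=T_*(ds)$. Then
$\int\lambda_e\otimes\lambda_{-e}\,d\mu(e)$ is a matching on $\Pi$.

$c)$ See the Appendix. \qed

\subsection*{Proof of Theorem \ref{th:stacking}}

A slope $p$ defines a stacking: order $\Gamma_e$ by the \emph{height}
$h_e(s)=\langle T(s),e\rangle\,p(s)$.

Every stacking arises in this way. Choose a nonempty finite set $E=-E\subset\mathbb S^1$
containing all non-regular directions, such that each component of $\mathbb S^1\setminus E$ has
a regular endpoint. For $e\in E$, give the $j$-th lowest of the $n$ points of $\Gamma_e$ the
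height $j-(n+1)/2$. Then $h_{-e}=-h_e$, so this defines $p$ on $T^{-1}(E)$. Extend $p$ linearly
in $\theta$ on the complementary arcs. Over a component of $\mathbb S^1\setminus E$ the given
order of these arcs is constant. The heights respect it weakly at both endpoints, by
continuity of the stacking, and strictly at a regular endpoint. So they respect it strictly in
between, and $p$ is a slope inducing the given stacking.

Fix a slope $p$, and let $m,m',I$ be as in the proof of Theorem~\ref{th:matching}. Disintegrate
$m$ and $m'$ with respect to the angle of $e$. Over a regular $e$, the measure $m$ has an atom
of mass $r(s)$ at height $h_e(s)$ for each $s$ with $T(s)=e$. The same holds for $m'$ with
$T(s)=-e$. In particular,
\begin{equation}\label{eq:I}
 I(F)=\int_{\mathbb S^1}\ \sum_{s\in\Gamma_e}\langle T(s),e\rangle\,r(s)\,F(e,h_e(s))\,de .
\end{equation}

A matching on $\Pi_p^+$ moves the atoms of $m$ downwards onto those of $m'$, for almost every
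$e$. So the sums \eqref{eq:sums} are $\ge0$ and the total sum vanishes. By continuity this
holds for every regular $e$. Conversely, under these conditions, summation by parts in
\eqref{eq:I} gives $I(F)\ge0$ for all continuous $F$ nondecreasing in $y$. We have seen that
this yields a matching on $\Pi_p^+$.

Replacing $p$ by $-p$ gives the same equivalence for $\Pi_p^-$, with sums $\le0$. Now apply
Theorem~\ref{th:matching}. \qed

\part{Surfaces with a Cross-Section}

\section{From Skew Loops to Inflections: Preparatory Results}\label{sec:prep}

\subsection{Cross-Sections Are Balanced}

\begin{proposition}\label{prop:balanced}
A smooth surface with an unbalanced cross-section carries a smooth skew loop.
\end{proposition}

\begin{proof}
Let the plane be $z=0$. Near the section, the surface is parametrised by
$(s,z)\mapsto(\Gamma(s,z),z)$, where $\Gamma(\cdot,0)$ has unit speed and rotation index $1$.
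As this curve is unbalanced, there is a smooth odd function $g$ on $\mathbb S^1$ with
$\int g(T)\,ds\ne0$. Adding a multiple of $g(T)$ to a slope gives a slope. So, by
Lemma~\ref{lem:exist}, for suitable constants $C,c$ the function
\[
 p(s)=\theta(s)-2\pi s/L+C+c\,g(T(s))
\]
is a slope with zero integral. Where $\theta'=0$ we have $p'=-2\pi/L\neq0$. Hence
$s\mapsto[T(s):p(s)]$ is a smooth embedding of the circle in $\R\mathrm P^2$.

Put $Z(s)=\int_0^sp$ and consider the loop $(\Gamma(s,\e Z(s)),\e Z(s))$ on the surface. Apply
the linear map that divides the third coordinate by $\e$. The velocity becomes $(T_\e,p)$,
where $T_\e\to T$ in $C^1$ as $\e\to0$. Embeddings of the circle form a $C^1$-open set, so the
loop is skew for small $\e\ne0$.
\end{proof}

\subsection{Planes Through Asymptotic Lines}

By Meusnier's formula, a transverse plane section has an inflection at $x$ iff its tangent $T$
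satisfies $\mathrm{II}(T,T)=0$, that is, iff the plane contains an asymptotic line at $x$.

Write $N$ for the unit normal and $D$ for differentiation in $\R^3$. Given a smooth unit
tangent field $e$ on an open set $U\subset S$, put
\[
 Q=\{(x,n)\in U\times\mathbb S^2:n\perp e(x)\},\qquad
 \Psi(x,n)=(n,\langle n,x\rangle).
\]
Thus $\Psi$ maps the $3$-manifold $Q$ to the $3$-manifold of cooriented planes. Its image
consists of the planes containing one of the lines $x+\R e(x)$.

\begin{lemma}\label{lem:dual}
$(i)$ If $D_ee=0$ at $x$, then every point $(x,n)\in Q$ is critical for $\Psi$.

\noindent
$(ii)$ Let $K<0$ on $U$, let $e$ be asymptotic, and suppose $D_ee\ne0$ at $x$. Then $\Psi$ is a
local diffeomorphism at every $(x,n)\in Q$ with $n\ne\pm N(x)$. Moreover,
\begin{equation}\label{eq:det}
 \det(e,D_ee,D_we)\ne0\qquad\text{for } w\in T_xS\setminus\R e .
\end{equation}
In particular, $e:U\to\mathbb S^2$ is a local diffeomorphism at $x$.
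\end{lemma}

\begin{proof}
A vector $(v,\dot n)$ tangent to $U\times\mathbb S^2$ is tangent to $Q$ iff
$\langle\dot n,e\rangle+\langle n,D_ve\rangle=0$. So the kernel of $d\Psi$ is given by
\[
 \dot n=0,\qquad\langle n,v\rangle=0,\qquad\langle n,D_ve\rangle=0 .
\]
In case $(i)$ it contains $(e,0)$.

In case $(ii)$, $D_ee$ is tangent to $S$ and orthogonal to $e$, so $e$ and $D_ee$ form a basis
of $T_xS$. Since $n\perp e$ and $n\ne\pm N$, we have $\langle n,D_ee\rangle\ne0$. The second
equation gives $v\in\R e$, and then the third gives $v=0$. Finally,
$\langle D_we,N\rangle=\mathrm{II}(w,e)\ne0$ because $\mathrm{II}$ is nondegenerate and
$\mathrm{II}(e,e)=0$. This proves \eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $S$ have $K\le0$ and no planar points. Almost every plane has the following property: if it
contains an asymptotic line at a point $x$, then $K(x)<0$ and the corresponding unit asymptotic
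field satisfies $D_ee\ne0$ at $x$.
\end{lemma}

\begin{proof}
Let $K(x)=0$. Near $x$ the principal curvatures $\kappa,\kappa_1$ are distinct and smooth, with
$\kappa(x)=0\ne\kappa_1(x)$. Let $e,e_1$ be the corresponding unit principal fields. The only
asymptotic direction at $x$ is $e(x)$. Since $\kappa\kappa_1\le0$, the function $\kappa$ has a
local extremum at $x$, so $d\kappa(x)=0$. The Codazzi equation
\[
 d\kappa(e_1)=(\kappa-\kappa_1)\langle D_ee,e_1\rangle
\]
gives $\langle D_ee,e_1\rangle=0$ at $x$. Also $\langle D_ee,N\rangle=\kappa(x)=0$. Thus
$D_ee=0$ at $x$.

Cover $\{K=0\}$ by countably many open sets carrying such a principal field $e$, and $\{K<0\}$
by countably many open sets carrying both asymptotic fields. By Lemma~\ref{lem:dual}\,$(i)$, a
plane that violates the property is a critical value of one of the resulting maps $\Psi$.
Sard's theorem finishes the proof.
\end{proof}

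\section{Proof of the Theorem on Cross-Sections}\label{sec:tube}

\begin{proposition}\label{prop:ovals}
Let a smooth surface with $K\le0$ have a cross-section free of planar points. If all nearby
cross-sections are balanced, then almost all of them are ovals.
\end{proposition}

\begin{proof}
Restrict the surface to a thin annulus around the section, free of planar points. Take a nearby
plane $H_0$ as in Lemma~\ref{lem:generic}, and suppose that its section has an inflection.

\smallskip\noindent
\textbf{Inflections move smoothly}. By Lemma~\ref{lem:dual}\,$(ii)$ the inflections are
isolated, so there are finitely many, $x_1,\dots,x_k$. Let $e_i$ be the unit asymptotic field
near $x_i$ that is tangent to the section at $x_i$. The local inverses of the maps $\Psi$ give
smooth inflections $x_i(H)$ for all planes $H$ near $H_0$, and each map $H\mapsto x_i(H)$ is a
submersion.

There are no other inflections. Indeed, by compactness, an inflection of a nearby section is
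close to some $x_i$ and its tangent line is close to $\R e_i$. So it belongs to the field $e_i$
and equals $x_i(H)$. We shrink the neighbourhood of $H_0$ so that
Lemma~\ref{lem:dual}\,$(ii)$ applies at all the $x_i(H)$.

\smallskip\noindent
\textbf{An inflection has a partner}. Let $\mu$ be the length measure of the section by $H$,
and $T_1$ its unit tangent at $x_1(H)$. As $\theta'=0$ there, the $\mu$-measure of the arc of
radius $\delta$ about $T_1$, divided by $\delta$, tends to $\infty$ as $\delta\to0$. The
section is balanced, so the same holds at $-T_1$. This ratio is bounded at a regular value of
$T$. Hence some inflection $x_j(H)$, $j\ne1$, has unit tangent $-T_1$.

The finitely many closed sets $\{H:e_j(x_j(H))\parallel e_1(x_1(H))\}$, $j\ne1$, therefore
cover a neighbourhood of $H_0$. One of them contains a nonempty connected open set $V$.
Changing the sign of $e_j$ if necessary, we have
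\begin{equation}\label{eq:partner}
 e_j(x_j(H))=e_1(x_1(H))\qquad(H\in V).
\end{equation}

\noindent
\textbf{The partner lies on the inflectional tangent}. Fix $H\in V$ and turn it slightly about
the line $\ell=x_1(H)+\R e_1(x_1(H))$. The point $x_1$ does not move. By \eqref{eq:partner} and
the local injectivity of $e_j$, the point $x_j$ does not move either. It lies in distinct
planes through $\ell$, so $x_j(H)\in\ell$.

\smallskip\noindent
\textbf{Contradiction}. Choose a smooth local right inverse $x\mapsto H(x)\in V$ of the
submersion $x_1$, and write $e=e_1$. Then
\[
 y(x):=x_j(H(x))=x+\lambda(x)e(x),
\]
with $\lambda$ smooth. Since the sections are simple curves, $\lambda\ne0$. Let
$w\in T_xS\setminus\R e$. By \eqref{eq:partner}, the vector $e(x)$ is tangent to the surface at
$y(x)$, and so are $dy(e)$ and $dy(w)$. Using that $w$ lies in the span of $e$ and $D_ee$, we
obtain
\[
 0=\det\bigl(e,dy(e),dy(w)\bigr)=\det(e,\lambda D_ee,w+\lambda D_we)
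  =\lambda^2\det(e,D_ee,D_we).
\]
This contradicts \eqref{eq:det}. So the section by $H_0$ has no inflection.
\end{proof}

\subsection*{Proofs of Theorem \ref{th:tube} and of Corollary \ref{cor:saddle}}

We use three published results.

\smallskip\noindent
(A) \cite[Theorem 1.1]{GS} \emph{A connected immersed $C^2$ surface with a point where $K>0$
and without $C^2$ skew loops lies on a quadric.}

\smallskip\noindent
(B) \cite{Sol} \emph{A complete connected immersed $C^2$ surface that meets a plane
transversally along an oval, and has no $C^2$ skew loop, is a cylinder or a quadric.}

\smallskip\noindent
(C) \cite{Tab,ShaSol} \emph{A hyperboloid of one sheet has no skew loop.}

\smallskip
Let $S$ be as in Theorem~\ref{th:tube}. If $K>0$ somewhere, apply (A) and completeness.
Otherwise $K\le0$, and all cross-sections are balanced by Proposition~\ref{prop:balanced}. By
Proposition~\ref{prop:ovals} some cross-section is an oval, and (B) applies.

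In Corollary~\ref{cor:saddle} there are no planar points and $S$ is not a cylinder. If $S$ has
no skew loop, its image is therefore a negatively curved quadric. A hyperbolic paraboloid has
no closed plane section, so the image is a hyperboloid of one sheet. The converse is (C). \qed

\appendix
\section{Examples of Balanced Curves}

Let $\theta:\R\to\R$ be smooth with $\theta(u+\pi)=\theta(u)+\pi$, and let $\rho>0$ be smooth
and $2\pi$-periodic. Consider the curve
\[
 u\mapsto\int_0^u(\cos\theta,\sin\theta)\,\rho\,du ,
\]
whose radius of curvature is $\rho/|\theta'|$. If the image of $\rho\,du$ on the circle of
directions is invariant under $e\mapsto-e$, the curve is closed and balanced. This holds for
$\rho=1$.

Fix such a function $\theta_0$ which is nondecreasing and is constant on an interval. With
$\rho=1$ it gives a simple convex curve. If $\theta$ is uniformly close to $\theta_0$ and
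$\rho$ is $L^1$-close to $1$, a closed curve of the above form is still simple. Indeed, it is
uniformly close to the convex curve, and it is injective on parameter intervals of a fixed
length, on which $\theta$ varies by less than $\pi$. In both examples $\theta$ is obtained from
$\theta_0$ by inserting small oscillations in the interval of constancy. A \emph{lap} is an
interval of monotonicity of $\theta$.

\begin{example}[an asymmetric cylinder without skew loops]
Let $\theta$ have exactly two critical points modulo $\pi$, a maximum followed by a minimum,
with values $b>a>b-\pi$. Three consecutive laps $\alpha_1,\alpha_2,\alpha_3$ pass over $(a,b)$.
Take a small smooth function $\varphi\not\equiv0$ supported in $(a,b)$. Put
$\rho=1+\varphi(\theta)|\theta'|$ on $\alpha_1$, $\rho=1-\varphi(\theta)|\theta'|$ on
$\alpha_2$, and $\rho=1$ on the rest of $\R/2\pi\Z$. The length measure is the same as for
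$\rho=1$, so the curve is closed, simple and balanced.

The set $\Pi$ consists of the pairs $(u,v+\pi)$ with $\theta(u)=\theta(v)$. It is the union of
the circle $u=v$, of the arcs $P_{ij}$ over $[a,b]$ given by $u\in\alpha_i$, $v\in\alpha_j$,
$i\ne j$, and of their translates by $\pi$. The arcs $P_{12}$ and $P_{23}$ meet the circle,
over $b$ and $a$ respectively, and $P_{13}$ meets $P_{12}$ over $a$. The same holds with the
indices transposed. So $\Pi$ is connected, and there is no skew loop by
Corollary~\ref{cor:cyl}\,$b$.

A central symmetry would induce an increasing homeomorphism $\psi$ of $\R$ that preserves
$\rho\,du$ and satisfies $\theta\circ\psi=\theta+\pi$. As $\psi$ preserves the order of each
finite level set of $\theta$, we get $\psi(u)=u+\pi$. But $\rho$ is not $\pi$-periodic.
\end{example}

\begin{example}[a balanced cylinder with a skew loop]
Let $\theta$ have exactly four critical points modulo $\pi$, with consecutive values
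$b,a,b',a'$, where $a<a'<b<b'<a+\pi$. They separate five laps $\alpha_1,\dots,\alpha_5$. Put
$\beta_i=\alpha_i+\pi$. For directions $e$ with angle in $[a,b']$, order the laps that meet
$\Gamma_e$ by
\[
 \alpha_5\succ\alpha_4\succ\alpha_3\succ\beta_5\succ\beta_4\succ
 \alpha_2\succ\alpha_1\succ\beta_3\succ\beta_2\succ\beta_1 .
\]
Two laps that join at a critical point are adjacent among the laps present there. Indeed,
$\beta_4,\beta_5$ are absent at $a$, and $\alpha_1,\alpha_2$ are absent at $b'$. For angles in
$(b',a+\pi)$ the set $\Gamma_e$ has two points, and we put the one with $T=e$ on top. Reversing
the orders for $-e$, we get a stacking.

Take a smooth function $\varphi\ge0$ supported in $(a',b)$, with small integral and a large
value at $(a'+b)/2$. Put $\rho=1+\varphi(\theta)|\theta'|$ on $\alpha_1$,
$\rho=1+\varphi(\theta-\pi)|\theta'|$ on $\beta_5$, and $\rho=1$ elsewhere, the changes being
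made only over the support of $\varphi$. The curve is closed, simple and balanced.

At the angle $(a'+b)/2$, the first of the sums \eqref{eq:sums} is $r(\alpha_5)>0$. The fourth
is $r(\alpha_5)+r(\alpha_4)+r(\alpha_3)-r(\beta_5)<0$. By Theorem~\ref{th:stacking} the
cylinder has a skew loop. In particular, by Corollary~\ref{cor:cyl}\,$b$, the curve has no
centre of symmetry.
\end{example}

\end{document}
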